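\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Superlinear fractional problems without symmetry]
{Infinitely Many Solutions of Superlinear Fractional Problems without Symmetry on Intervals and Annuli}
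\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(0<s<1\), let \(p>1\) be subcritical, and consider the Dirichlet problem
for \(\Ds u=f(x,u)\) on an interval. Suppose that \(f\) is asymptotic to
positive multiples of \(|u|^{p-1}u\) as \(u\to\pm\infty\) and satisfies the
corresponding Lipschitz bounds. We prove that there are infinitely many
solutions, with no oddness assumption and no condition at \(u=0\). For every
large \(k\) there are two solutions with exactly \(k-1\) zeros, all simple.
This settles the perturbation-from-symmetry problem for the one-dimensional
fractional Laplacian with Lipschitz data in the whole subcritical range, and it
also covers nonlinearities that are not odd even at leading order. The range of
exponents is sharp. The same multiplicity holds for radial solutions in annuli
of every dimension. The proof rests on a transversality theorem: for an
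autonomous nonlinearity with nonnegative primitive, every nonzero solution has
only simple zeros and nonzero fractional boundary derivatives. We obtain it
from the negativity of the critical indices of a generalized-axisymmetric
potential.
\end{abstract}

\maketitle

\section{Introduction}

On \(I=(-1,1)\), a superlinear fractional Dirichlet problem reads
\begin{equation}\label{eq:intro}
  \Ds u=f(x,u)\quad\hbox{in }I,\qquad u=0\quad\hbox{on }\R\setminus I,
  \qquad 0<s<1,
\end{equation}
where \(\Ds\) has symbol \(|\xi|^{2s}\) and \(f(x,t)\) grows like
\(|t|^{p-1}t\). The exponent is subcritical if
\begin{equation}\label{eq:subcritical}
  1<p<p_s,\qquad
  p_s=\frac{1+2s}{1-2s}\ \hbox{ for }s<\tfrac12,\qquad
  p_s=\infty\ \hbox{ for }s\geq\tfrac12 .
\end{equation}
When \(f\) is odd in \(t\), symmetric minimax methods give infinitely many
solutions \cite{AR,Servadei}. The problem is to decide whether this remains
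true without oddness.

The model case is the forced nonlinearity \(|t|^{p-1}t+h(x)\). For second-order
ordinary differential equations the answer is positive; see Ehrmann
\cite{Ehrmann} and Struwe \cite{StruweODE}. Those proofs depend on the initial
value problem. For the Laplacian in dimension \(N\), variational perturbation
methods were developed by Struwe, Bahri--Berestycki, and Rabinowitz
\cite{StruwePert,BahriBerestycki,Rabinowitz82}. With them Bahri and Lions
\cite{BahriLions} reached \(p<N/(N-2)\), which is short of the Sobolev
exponent.

The fractional equation has no initial value problem, so the known approaches
are variational even on an interval. Bartolo, De N\'apoli, and Salvatore
\cite{BDS} treat the forced equation for \(N>2s\) and \(h\in L^2\) in part of
the subcritical range. The fractional counterpart of the Bahri--Lions threshold
is \(N/(N-2s)\). For \(N=1\) and \(s<\frac12\) it leaves the gap
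\[
  \frac1{1-2s}\leq p<\frac{1+2s}{1-2s}.
\]
These methods also need the non-odd part of \(f\) to be of lower order. For a
nonlinearity such as \(2t_+^p-t_-^p\), the available general result gives three
nonzero solutions \cite{IMS}. To our knowledge, the existence of infinitely
many solutions was open in both situations. We prove it for every
\(s\in(0,1)\) and every subcritical \(p\), when the dependence on \(x\) is
Lipschitz.

The method starts from Duan's proof of the line conjecture for point-charge
potentials \cite{Duan}; a related argument was found by Oliveira
\cite{Oliveira}. Duan excludes a zero of excessive order by passing to a
solution of
\[
  U_{xx}+U_{yy}+\frac{2\lambda}{y}U_y=0
\]
and using that all its critical points have negative index. A homotopy in the
exponent then turns this local fact into a global zero count. The
Caffarelli--Silvestre extension \cite{CS} of a solution of \eqref{eq:intro}
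satisfies the same equation, with \(\lambda=\frac12-s\). We apply the index
computation to a stress function whose complex gradient is a weighted square of
that of \(U\). It has no interior minimum, and this forces the zeros of \(u\)
to be simple when \(f\) is autonomous with nonnegative primitive.

Several other ingredients have precedents. The stress function is the partial
Hamiltonian in the Modica-type estimates of Cabr\'e--Sol\`a-Morales and
Cabr\'e--Sire for monotone layers \cite{CSM,CabreSire}, and of Du--Gui for
periodic solutions \cite{DuGui}. Kozlov, Lokharu, and Wheeler use a similar
function for water waves \cite{KLW}. Continuation in \(s\) was used by
Frank--Lenzmann--Silvestre and Fall--Weth \cite{FLS,FallWeth} to count the sign
changes of second radial eigenfunctions. Rescaling of large solutions goes back
to Gidas and Spruck \cite{GidasSpruck}. Localizing a degree by a nodal count is
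the scheme of Rabinowitz \cite{Rabinowitz71} and of
Capietto--Henrard--Mawhin--Zanolin \cite{CHMZ} for ordinary differential
equations. What we add is a proof that the nonlinear nonlocal problem has such
a nodal invariant.

The argument has three stages. Sections~\ref{sec:stress} and~\ref{sec:index}
prove simplicity of zeros for autonomous equations. Section~\ref{sec:global}
transfers it to all large solutions of the nonautonomous problem, by showing
that no rescaled limit of large solutions can vanish. Section~\ref{sec:proof}
deforms the problem to a linear one, and the exponent \(s\) to \(1\), without
changing the number of zeros.

\section{Hypotheses and main results}\label{sec:main}

Fix \(0<s<1\) and put
\[
  a=1-2s\in(-1,1).
\]
Let \(J\subseteq\R\) be an open interval, possibly unbounded, and let
\(f(x,t)\) be locally Lipschitz. A \emph{solution on \(J\)} with nonlinearity
\(f\) is a bounded continuous function \(u\) on \(\R\) that vanishes outside
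\(J\) and satisfies \(\Ds u=f(x,u)\) in \(J\) in the sense of distributions. We
write \(\|u\|\) for the supremum norm and \(F(x,t)=\int_0^tf(x,r)\,dr\). An
autonomous nonlinearity is denoted by \(g\), and its primitive by \(G\).

Put \(\delta(x)=\dist(x,\partial J)\). At a finite endpoint \(e\) of \(J\), the
boundary quotient
\[
  b_e(u)=\lim_{J\ni x\to e}\frac{u(x)}{\delta(x)^s}
\]
exists by Lemma~\ref{lem:estimates}. We call \(u\) \emph{transversal} if
\(u'\neq0\) at every zero in \(J\) and \(b_e(u)\neq0\) at every finite
endpoint. A transversal solution on \(I\) has finitely many zeros in \(I\). It
has \emph{type} \((k,\pm)\) if their number is \(k-1\) and
\(\pm b_{-1}(u)>0\).

Fix \(p\) satisfying \eqref{eq:subcritical}. We assume that there are
\(c,L>0\) such that, for \(x,x'\in[-1,1]\) and \(t,t'\in\R\),
\begin{gather}
  tf(x,t)\geq c|t|^{p+1}-L,\qquad
  2F(x,t)-a\,tf(x,t)\geq c|t|^{p+1}-L,\tag{F1}\label{F1}\\
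  |f(x,t)-f(x',t')|\leq L\bigl(T^p|x-x'|+T^{p-1}|t-t'|\bigr),
  \qquad T=\max(1,|t|,|t'|).\tag{F2}\label{F2}
\end{gather}
For \(s\geq\frac12\), the second inequality in \eqref{F1} follows from the
first after a change of constants. For every \(s\), both hold if
\(f(x,t)/(|t|^{p-1}t)\) converges uniformly to positive continuous functions
\(\alpha_\pm(x)\) as \(t\to\pm\infty\), because
\begin{equation}\label{eq:subcritical-forms}
  p<p_s\quad\Longleftrightarrow\quad \frac2{p+1}>a
  \quad\Longleftrightarrow\quad \frac{p-1}{p+1}<2s .
\end{equation}

To cover annuli we allow a nonlocal term of lower order. Let \(X\) be the
Banach space of continuous functions on \(\R\) that vanish outside \(I\). Let
\(K:X\to C[-1,1]\) be a bounded linear operator such that
\begin{equation}\tag{K}\label{K}
  \Lip(Ku)\leq L\|u\|_{C^s(\R)}\qquad\hbox{for }u\in X\cap C^s(\R).
\end{equation}
Problem \eqref{eq:intro} is the case \(K=0\) of
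\begin{equation}\label{eq:main}
  \Ds u=f(x,u)+Ku\quad\hbox{in }I,\qquad u\in X.
\end{equation}

\begin{theorem}[Multiplicity without symmetry]\label{thm:main}
Let \(0<s<1\) and \(1<p<p_s\), and assume \eqref{F1}, \eqref{F2}, and
\eqref{K}. There are \(M_0\) and \(k_0\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every solution of \eqref{eq:main} with \(\|u\|\geq M_0\) is transversal,
and its number of zeros tends to infinity with \(\|u\|\).
\item For every \(k\geq k_0\) and each sign, \eqref{eq:main} has a solution
\(u_k^\pm\) of type \((k,\pm)\), and \(\|u_k^\pm\|\to\infty\) as
\(k\to\infty\).
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
The theorem requires no relation between \(f(x,t)\) and \(f(x,-t)\), and no
smallness of \(f(x,0)\). The Lipschitz dependence on \(x\) is used, so forcing
terms that are merely in \(L^2\) are not covered. In dimension \(N\geq2\) we
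treat only radial problems in annuli.
\end{remark}

The structural result has no growth hypothesis.

\begin{theorem}[Transversality theorem]\label{thm:transversal}
Let \(J\) be a bounded interval or a half-line, and let \(g\) be locally
Lipschitz with \(G\geq0\). Then every nonzero solution on \(J\) with
nonlinearity \(g\) is transversal.
\end{theorem}

Theorem~\ref{thm:transversal} is proved in Section~\ref{sec:index} and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Consequences and optimality
are treated in Sections~\ref{sec:consequences} and~\ref{sec:examples}.

\section{The axisymmetric extension and its stress function}\label{sec:stress}

Let \(\Pi=\{(x,y):y>0\}\), whose boundary we identify with \(\R\). Let
\(P_y(x)\) be the probability density proportional to
\(y^{2s}(x^2+y^2)^{-(1+2s)/2}\). The extension \(U(\cdot,y)=P_y*u\) is real
analytic in \(\Pi\) and satisfies \cite{CS}
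\begin{equation}\label{eq:extension}
  \dv(\omega\nabla U)=0,\qquad
  \omega=d_sy^{a},\qquad d_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)} .
\end{equation}
With this normalization, \(-\omega U_y\to\Ds u\) as \(y\to0\) wherever \(u\) is
sufficiently regular. Since \(y|\nabla_{x,y}P_y|\leq CP_y\), Jensen's
inequality gives
\begin{equation}\label{eq:jensen}
  U^2+y^2|\nabla U|^2\leq C\,P_y*(u^2).
\end{equation}

For bounded \(u\), define the \emph{stress function}
\begin{equation}\label{eq:S}
  S(x,y)=-\int_y^\infty\omega(\eta)\,(U_x^2-U_y^2)(x,\eta)\,d\eta .
\end{equation}
By \eqref{eq:jensen}, \(|S|\leq C\|u\|^2y^{-2s}\). Equation
\eqref{eq:extension} gives
\(\partial_x[\omega(U_x^2-U_y^2)]=-2\partial_y[\omega U_xU_y]\). Hence
\(S_x=-2\omega U_xU_y\), and
\begin{equation}\label{eq:square}
  \boxed{S_y+iS_x=\omega\,(U_x-iU_y)^2.}
\end{equation}
A further differentiation gives \(\Delta S=(a/y)S_y-2\omega U_y\Delta U\).
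Since \(\Delta U=-(a/y)U_y\), we obtain
\begin{equation}\label{eq:S-pde}
  y\Delta S=a\,\omega|\nabla U|^2=a|\nabla S|.
\end{equation}

Let \(\cA(\Lambda)\) be the class of triples \((J,f,u)\) such that \(J\) has
length at least \(2\), the function \(f\) is bounded by \(\Lambda\) and
\(\Lambda\)-Lipschitz on \(J\times[-1,1]\), and \(u\) is a solution on \(J\)
with \(\|u\|\leq1\). Every solution considered below belongs to such a class
after a dilation and division by a constant. Put
\(\rho(x,y)=\min\{1,\dist((x,y),\partial J)\}\).

\begin{lemma}[Estimates]\label{lem:estimates}
Let \((J,f,u)\in\cA(\Lambda)\). The following hold with constants depending
only on \(s\) and \(\Lambda\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(u\) is bounded in \(C^s(\R)\), and \(u/\delta^s\) is bounded in a
H\"older space on \(J\cap\{\delta\leq\frac12\}\).
\item \(U_x\) and \(\omega U_y\) extend continuously to
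\(\overline\Pi\setminus\partial J\), with boundary values \(u'\) and
\(-\Ds u\). Moreover \(|U_x|\leq C\rho^{s-1}\) and
\(|\omega U_y|\leq C\rho^{-s}\), so that
\begin{equation}\label{eq:gradS}
  |\nabla S|\leq\frac C\rho
  \Bigl[\Bigl(\frac y\rho\Bigr)^{a}+\Bigl(\frac y\rho\Bigr)^{-a}\Bigr].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use two results from \cite{ROS}. The first is Proposition~1.1 together with
Theorem~1.2 there. If a continuous function \(w\) vanishes outside a bounded
interval \(\Omega\), then for some \(\alpha>0\)
\begin{equation}\label{eq:ROS}
  \|w\|_{C^s(\R)}
  +\bigl\|w/\dist(\cdot,\partial\Omega)^s\bigr\|_{C^\alpha(\Omega)}
  \leq C\|\Ds w\|_{L^\infty(\Omega)}.
\end{equation}
The second is the interior estimate of Corollaries~2.4 and~2.5 there. A bounded
right side gives a local \(C^\beta\) bound for \(\beta<2s\), and a \(C^\beta\)
right side gives a local \(C^{\beta+2s}\) bound, for noninteger exponents. The
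distant values of \(w\) enter only through \(\int|w|(1+|x|)^{-1-2s}dx\).

Fix \(\gamma\) with \(\max(1,2s)<\gamma<\min(2,1+2s)\). Since \(f\) is
Lipschitz, finitely many applications of the interior estimate bound \(u\) in
\(C^\gamma\) at any fixed distance from \(\partial J\). Let \(e\) be a finite
endpoint, and let \(\chi\) be a smooth cutoff equal to \(1\) for
\(|x-e|\leq1\) and to \(0\) for \(|x-e|\geq\frac32\). Then \(\Ds(\chi u)\) is
bounded on \(J\cap\{|x-e|<\frac74\}\), and \eqref{eq:ROS} gives (a).

For \(x_0\notin\partial J\), put \(r=\min(1,\delta(x_0))\) and
\(v(\xi)=r^{-s}u(x_0+r\xi)\). By (a), \(|v|\leq C(1+|\xi|)^s\). On \((-1,1)\),
either \(v=0\) or \(\Ds v=r^sf(x_0+r\xi,r^sv)\). The same iteration therefore
bounds \(v\) in \(C^\gamma[-\frac12,\frac12]\).

Let \(V(\xi,\eta)\) be the extension of \(v\). For \(\eta\geq1\), the growth
bound gives \(|\nabla V(0,\eta)|\leq C\eta^{s-1}\). For \(\eta\leq1\), split
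\(v\) into a compactly supported \(C^\gamma\) part and a part vanishing near
\(0\). Since \(\gamma>1\), the derivative \(V_\xi\) is bounded and continuous
up to \(\eta=0\) near \(\xi=0\). The kernel \(\omega\,\partial_\eta P_\eta\) is
even, has integral zero, and is \(O(|\xi|^{-1-2s})\). Since \(\gamma>2s\), the
same conclusion holds for \(\omega V_\eta\). Scaling back proves (b).
\end{proof}

Because \(|a|<1\), estimate \eqref{eq:gradS} shows that \(S\) is continuous on
\(\overline\Pi\setminus\partial J\). Define the \emph{energy} of \(u\) by
\begin{equation}\label{eq:energy}
  E(x)=2F(x,u(x))-S(x,0),\qquad x\in J.
\end{equation}

\begin{lemma}[Boundary values]\label{lem:boundary}
Let \((J,f,u)\in\cA(\Lambda)\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that \(|f(x,t)-f(x',t)|\leq m(|t|)\,|x-x'|\), with \(m\)
continuous and nondecreasing. Then \(E\) is Lipschitz and
\(|E'|\leq2|u|\,m(|u|)\) almost everywhere. In particular, \(E\) is constant
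when \(f\) is autonomous.
\item \(S(x,0)=0\) for \(x\notin\overline J\), and \(S(x,y)\to0\) uniformly in
\(y\) as \(|x|\to\infty\) outside \(J\).
\item At a finite endpoint \(e\), the limit \(E(e)\) satisfies
\begin{equation}\label{eq:corner}
  E(e)=\Gamma(1+s)^2\,b_e(u)^2,\qquad
  \liminf_{(x,y)\to(e,0)}S(x,y)\geq-E(e).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:square} and Lemma~\ref{lem:estimates}, the function \(S(\cdot,0)\)
is \(C^1\) off \(\partial J\), with derivative \(2u'\Ds u\). In \(J\) this
equals \(2u'f(x,u)\) and cancels the variation of \(2F(x,u(x))\) in its second
argument. This proves (a). Outside \(\overline J\) the derivative is zero. As
\(|x|\to\infty\) outside \(J\), we have \(\nabla U(x,y)\to0\) for each \(y>0\).
Dominated convergence, using \eqref{eq:gradS} for \(y\leq1\) and
\eqref{eq:jensen} for \(y\geq1\), proves (b).

For (c), translate and reflect so that \(e=0\) and \(J\) lies to the right.
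Write \(b=b_e(u)\), and use polar coordinates \((r,\theta)\). As \(r\to0\), the
functions \(r^{-s}u(r\xi)\) converge to \(b\,\xi_+^s\) and are bounded by
\(C|\xi|^s\). The gradients of their extensions therefore converge pointwise in
\(\Pi\). The extension of \(x_+^s\) is
\[
  U_0=r^s\cos^{2s}(\theta/2).
\]
Indeed, \(U_0\) solves \eqref{eq:extension} with the right trace, and
uniqueness among functions of growth \(O(r^s)\) follows by comparison with
small multiples of \(P_y*(1+|x|)^{3s/2}\). We have
\[
  \nabla U_0=sr^{s-1}\cos^{2s-1}(\theta/2)\,
  \bigl(\cos(\theta/2),\sin(\theta/2)\bigr).
\]
The angular derivative of \(S\) is invariant under this rescaling, so
\eqref{eq:square} gives
\[
  \partial_\theta S(r,\theta)\longrightarrow b^2\mu(\theta),\qquad
  \mu(\theta)=d_ss^2\bigl(2\tan(\theta/2)\bigr)^a>0 .
\]
By \eqref{eq:gradS}, the convergence is dominated by
\(C(\sin^a\theta+\sin^{-a}\theta)\). Since \(S=0\) at \(\theta=\pi\), it
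follows that \(S(r,\theta)\to-b^2\int_\theta^\pi\mu\) uniformly in \(\theta\).
Finally, \(\int_0^\pi\mu=d_ss^22^a\pi/\sin(\pi s)=\Gamma(1+s)^2\).
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let \((J_n,f_n,u_n)\in\cA(\Lambda)\) with \(0\in J_n\). Along a subsequence,
the endpoints of \(J_n\) converge in \([-\infty,\infty]\), the functions
\(f_n\) and \(u_n\) converge locally uniformly, and the limit \((J,f,u)\)
belongs to \(\cA(\Lambda)\). Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(u_n'\to u'\) and \(E_n\to E\) locally uniformly in \(J\), and
\(S_n\to S\) locally uniformly in \(\overline\Pi\setminus\partial J\);
\item \(u_n(x_n)/\delta_n(x_n)^s\to b_e(u)\) whenever \(x_n\in J_n\) tends to a
finite endpoint \(e\) of \(J\);
\item if \(J_n=I\) and \(u\) is transversal, then \(u_n\) is transversal and
has the type of \(u\) for large \(n\).
\end{enumerate}
\end{lemma}

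\begin{proof}
The H\"older and \(C^\gamma\) bounds above give the convergence of \(u_n\) and
\(u_n'\), as well as (b). The equation passes to the limit in distributions.
The gradients \(\nabla U_n\) converge locally uniformly in \(\Pi\), so
dominated convergence in \eqref{eq:S} gives the rest of (a). Part (c) follows
from (a) and (b).
\end{proof}

\section{Critical indices and simple zeros}\label{sec:index}

The first lemma applies the off-axis computation of
\cite[Theorem~4.1]{Duan} to the stress function.

\begin{lemma}[Doubled indices]\label{lem:index}
Let \(u\) be bounded and nonconstant. At a critical point of \(U\) in \(\Pi\),
the fields \(\nabla U\) and \(\nabla S\) have indices \(1-k\) and \(2(1-k)\)
for some \(k\geq2\). The function \(S\) has no local minimum in \(\Pi\).
\end{lemma}

\begin{proof}
Write \(\zeta=x+iy\) and fix \(q\in\Pi\). Let \(k\geq1\) be the degree of the
first nonconstant term in the Taylor series of \(U\) at \(q\). Since \(a/y\) is
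analytic near \(q\), the lowest-order part of \(\Delta U+(a/y)U_y=0\) shows
that this term is harmonic. It therefore equals
\(\operatorname{Re}[A(\zeta-q)^k]\) with \(A\neq0\), and
\[
  U_x-iU_y=kA(\zeta-q)^{k-1}+O(|\zeta-q|^k).
\]
Together with \eqref{eq:square}, this gives the two indices. It also gives
\[
  S(\zeta)-S(q)=\frac{k^2\omega(q)}{2k-1}
  \operatorname{Im}\bigl[A^2(\zeta-q)^{2k-1}\bigr]+O(|\zeta-q|^{2k}),
\]
which takes negative values arbitrarily close to \(q\).
\end{proof}

\begin{proposition}[Lower bound for the stress]\label{prop:minimum}
Let \(J\) be any open interval, and let \(u\) be a nonconstant solution on
\(J\) with an autonomous nonlinearity satisfying \(G\geq0\). If \(E\geq0\),
then \(S>-E\) in \(\Pi\).
\end{proposition}

\begin{proof}
On \(J\) we have \(S=2G(u)-E\geq-E\). By Lemma~\ref{lem:boundary}, the lower
limit of \(S\) is also at least \(-E\) at every other point of \(\R\).

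Suppose that \(m=\inf_\Pi S<-E\), and take \((x_n,y_n)\) with
\(S(x_n,y_n)\to m\). Since \(m<0\) and \(|S|\leq Cy^{-2s}\), we may assume that
\(y_n\to y_*<\infty\). If \(x_n\) has a bounded subsequence, then the infimum
is attained in \(\Pi\), contrary to Lemma~\ref{lem:index}. By
Lemma~\ref{lem:boundary}(b), no subsequence can tend to infinity outside \(J\).

Thus \(|x_n|\to\infty\) inside \(J\). By Lemma~\ref{lem:compact}, a subsequence
of \(u(\cdot+x_n)\) converges to a solution \(v\) on \(\R\) with the same
energy \(E\). Its stress function satisfies \(S_v\geq m\) and
\(S_v(0,y_*)=m\). Here \(y_*>0\) because \(S_v\geq-E\) on \(\R\), and \(v\) is
nonconstant because \(m\neq0\). This again contradicts Lemma~\ref{lem:index}.
Hence \(S\geq-E\), and the same lemma excludes equality in \(\Pi\).
\end{proof}

Unlike the polynomials in \cite{Duan}, the extension \(U\) need not have a
Taylor expansion on the axis. We treat axis points with a barrier.

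\begin{lemma}[Axis points]\label{lem:axis}
Under the hypotheses of Proposition~\ref{prop:minimum}, let
\(z\in\R\setminus\partial J\) satisfy \(S(z,0)=-E\). Then \(u'(z)\neq0\).
\end{lemma}

\begin{proof}
Take \(z=0\), and choose \(0<r\leq\frac14\) such that \([-r,r]\) avoids
\(\partial J\). On the rectangle \([-r,r]\times[0,r^2/2]\), put
\[
  B(x,y)=y^{1+a}\bigl(\tfrac12r^2+y-x^2\bigr).
\]
Then \(B\leq0\) on the bottom and on the vertical sides. On the top side,
\(S+E\) has a positive minimum. Hence \(S+E\geq\varepsilon B\) on the whole
boundary for some \(\varepsilon>0\).

At an interior point where \(B>0\), we have \(B_y=(1+a)B/y+y^{1+a}>0\).
Therefore \(\bigl||\nabla B|-B_y\bigr|\leq|B_x|=2|x|y^{1+a}\). Also
\(y\Delta B-aB_y=(2+a-2y)y^{1+a}\). At such a point it follows that
\begin{equation}\label{eq:barrier}
  y\Delta B-a|\nabla B|\geq(2+a-2y-2|x|)\,y^{1+a}>0 .
\end{equation}
A negative minimum of \(S+E-\varepsilon B\) would occur at an interior point
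with \(B>0\), \(\nabla S=\varepsilon\nabla B\), and
\(\Delta S\geq\varepsilon\Delta B\). This is incompatible with
\eqref{eq:S-pde} and \eqref{eq:barrier}. Thus \(S+E\geq\varepsilon B\) in the
rectangle. As \(y\to0\), we obtain
\[
  \tfrac12\varepsilon r^2y^{1+a}
  \leq S(0,y)-S(0,0)
  \leq\int_0^y\omega(\eta)U_x(0,\eta)^2\,d\eta
  =\frac{d_s}{1+a}\bigl(u'(0)^2+o(1)\bigr)y^{1+a}.
\]
Hence \(u'(0)\neq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
The solution is nonconstant, and \(E\geq0\) by \eqref{eq:corner}. Suppose that
\(E=0\). Then any \(z\notin\overline J\) has \(S(z,0)=0=-E\) and \(u'(z)=0\),
contrary to Lemma~\ref{lem:axis}. Thus \(E>0\), and \eqref{eq:corner} gives
\(b_e(u)\neq0\) at every finite endpoint. At a zero \(z\in J\) we have
\(S(z,0)=2G(0)-E=-E\), so \(u'(z)\neq0\).
\end{proof}

\section{From autonomous equations to large solutions}\label{sec:global}

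\subsection{Solutions on unbounded intervals}

On the whole line there is no endpoint from which to read the sign of \(E\).
Subcriticality supplies it. We consider locally Lipschitz functions \(g\) with
\(G\geq0\) such that, for some \(c>0\),
\begin{equation}\label{eq:g}
  tg(t)\geq c|t|^{p+1},\qquad 2G(t)-a\,tg(t)\geq c|t|^{p+1}
  \qquad(|t|\leq1).
\end{equation}

\begin{proposition}[Positive energy]\label{prop:unbounded}
Let \(g\) be as above, let \(J\) be a half-line or \(\R\), and let \(u\neq0\)
be a solution on \(J\) with \(\|u\|\leq1\). Then \(E>0\), the solution is
transversal, and it changes sign infinitely often.
\end{proposition}

\begin{proof}
For a half-line, the first two assertions follow from
Theorem~\ref{thm:transversal} and \eqref{eq:corner}. Let \(J=\R\), and suppose
that \(E\leq0\). By \eqref{eq:extension} and \eqref{eq:S-pde},
\[
  \dv(y\nabla S)=S_y+\tfrac a2\dv\bigl(\omega\nabla(U^2)\bigr).
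\]
Let \(\chi\geq0\) be smooth, equal to \(1\) on \([-1,1]\), and supported in
\([-2,2]\). Multiply by \(\Phi=\chi((x-x_0)/R)\chi(y/R)\) and integrate by
parts twice over \(\Pi\). At \(y=0\), Lemma~\ref{lem:estimates} gives
\(yS_y=0\) and \(\omega UU_y=-ug(u)\). The result is
\begin{equation}\label{eq:virial}
\begin{split}
  &\int_\R\Phi(x,0)\bigl(2G(u)-a\,ug(u)-E\bigr)\,dx\\
  &\qquad=-\iint_\Pi S\,(y\Delta\Phi+2\Phi_y)
  +\frac a2\iint_\Pi U^2\dv(\omega\nabla\Phi).
\end{split}
\end{equation}
Since \(\Phi_y=0\) for \(y\leq R\), we have
\(|y\Delta\Phi+2\Phi_y|\leq CyR^{-2}\) and
\(|\dv(\omega\nabla\Phi)|\leq Cy^aR^{-2}\).

Put \(N_q=\sup_{x_0}\int_{x_0-R}^{x_0+R}|u|^q\,dx\), which is finite. Because
\(P_y\) is a probability density, \eqref{eq:jensen} and \eqref{eq:S} give
\[
  \int_{x_0-2R}^{x_0+2R}\bigl(U^2+y^{2s}|S|\bigr)\,dx\leq CN_2
  \qquad(y>0).
\]
The right side of \eqref{eq:virial} is thus at most
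\(CR^{-2}N_2\int_0^{2R}y^a\,dy\leq CR^{-2s}N_2\). Use \eqref{eq:g} on the left,
take the supremum over \(x_0\), and apply H\"older's inequality:
\[
  N_{p+1}\leq CR^{-2s}N_2
  \leq CR^{\frac{p-1}{p+1}-2s}N_{p+1}^{\frac2{p+1}}.
\]
The exponent of \(R\) is negative by \eqref{eq:subcritical-forms}. Hence
\(N_{p+1}\to0\) as \(R\to\infty\), and \(u=0\). This contradiction proves
\(E>0\). By \eqref{eq:g}, no nonzero constant in \([-1,1]\) is a solution. So
Lemma~\ref{lem:axis} applies and shows that all zeros are simple.

For the last assertion, reflect so that \(J\) is unbounded to the right.
Suppose that \(u\geq0\) near \(+\infty\); the other sign is treated in the same
way. Choose \(x_n\to\infty\) with \(u(x_n)\to l=\liminf_{x\to\infty}u(x)\). A
subsequence of \(u(\cdot+x_n)\) converges to a solution \(v\) on \(\R\) with
energy \(E\) and \(v\geq v(0)=l\geq0\). At this global minimum,
\(\Ds v(0)\leq0\), with equality only if \(v\) is constant. Since
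\(g(l)\geq0\), we get \(v\equiv l\) and \(g(l)=0\). Then \(v=0\) and \(E=0\), a
contradiction.
\end{proof}

We shall use the following rescaling. If \(u\) is a solution with nonlinearity
\(f\) and \(M=\|u\|>0\), put
\begin{equation}\label{eq:rescale}
  \ell=M^{-(p-1)/(2s)},\qquad v(\xi)=M^{-1}u(x_0+\ell\xi).
\end{equation}
Then \(v\) is a solution with nonlinearity \(M^{-p}f(x_0+\ell\xi,Mt)\) and
energy \(M^{-p-1}E(x_0+\ell\xi)\).

Adjust \(c\) and \(L\) so that \(|t|^{p-1}t\) also satisfies \eqref{F1} and
\eqref{F2}. Let \(\cN\) be the set of functions \(g\) that satisfy the two
inequalities of \eqref{eq:g}, with this \(c\), for all \(t\in\R\), and for
which
\[
  g(0)=0,\qquad |g(t)-g(t')|\leq L\max(|t|,|t'|)^{p-1}|t-t'| .
\]
This set is compact under locally uniform convergence. It is invariant under
\(g\mapsto M^{-p}g(M\,\cdot)\).

\begin{corollary}[Energy controls amplitude]\label{cor:amplitude}
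There is \(C_0\) such that \(\|u\|^{p+1}\leq C_0E\) for every solution on an
unbounded interval with nonlinearity in \(\cN\).
\end{corollary}

\begin{proof}
By \eqref{eq:rescale}, it suffices to bound \(E\) from below when \(\|u\|=1\)
and \(|u(0)|\geq\frac12\). These energies are positive. If a sequence of them
tended to zero, Lemma~\ref{lem:compact} would give a nonzero solution with zero
energy on an unbounded interval. This contradicts
Proposition~\ref{prop:unbounded}.
\end{proof}

\subsection{Large solutions}

For \(0\leq\tau\leq1\), consider
\begin{equation}\label{eq:tau}
  \Ds u=f_\tau(x,u)+\tau Ku\quad\hbox{in }I,\qquad u\in X,
\end{equation}
where \(f_\tau=(1-\tau)|t|^{p-1}t+\tau f\). Each \(f_\tau\) satisfies
\eqref{F1} and \eqref{F2}. By \eqref{eq:ROS} and \eqref{K}, every solution
satisfies
\begin{equation}\label{eq:crude}
  \Lip(Ku)\leq C(1+\|u\|^p).
\end{equation}
We regard \(u\) as a solution with the locally Lipschitz nonlinearity
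\(f_\tau(x,t)+\tau(Ku)(x)\), and define its energy accordingly.

\begin{proposition}[Large solutions are transversal]\label{prop:large}
There is \(M_0>0\) such that, for all \(\tau\in[0,1]\), every solution of
\eqref{eq:tau} with \(\|u\|\geq M_0\) is transversal. Its number of zeros tends
to infinity with \(\|u\|\), uniformly in \(\tau\).
\end{proposition}

\begin{proof}
Let \(u_n\) solve \eqref{eq:tau} with \(\tau=\tau_n\), and suppose that
\(M_n=\|u_n\|\to\infty\). It suffices to find a subsequence along which \(u_n\)
is transversal and has an unbounded number of zeros.

\smallskip
\noindent\emph{Rescaled limits.}
Given \(x_n\in I\), define \(\ell_n\) and \(v_n\) by \eqref{eq:rescale} with
\(x_0=x_n\). By \eqref{F2} and \eqref{eq:crude}, for bounded \(t\) the rescaled
nonlinearities are uniformly bounded, uniformly Lipschitz in \(t\), and
\(O(\ell_n)\)-Lipschitz in \(\xi\). The term containing \(K\) has size
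\(O(M_n^{1-p})\). Lemma~\ref{lem:compact} therefore applies. Along a
subsequence, \(v_n\) converges to a solution \(v\) on an unbounded interval
\(J\) with \(0\in\overline J\). By \eqref{F1} and \eqref{F2}, its nonlinearity
belongs to \(\cN\).

\smallskip
\noindent\emph{No limit vanishes.}
Lemma~\ref{lem:estimates}(a), applied to \(v_n\), improves \eqref{eq:crude} to
\[
  \Lip(Ku_n)\leq CM_n\ell_n^{-s}=CM_n^{(p+1)/2}=o(M_n^p).
\]
Let \(E_n\) be the energy of \(u_n\), and put \(\cE_n=M_n^{-p-1}E_n\). By
Lemma~\ref{lem:boundary}(a),
\begin{equation}\label{eq:energy-derivative}
  |\cE_n'|\leq2L\bigl(|u_n|/M_n\bigr)^{p+1}+o(1)
  \qquad\hbox{almost everywhere in }I,
\end{equation}
with a uniform error term. The energy of \(v_n\) is
\(\cE_n(x_n+\ell_n\xi)\), and it converges for \(\xi\in J\). So the functions
\(\cE_n\) are uniformly bounded and uniformly Lipschitz. Fix a subsequence
along which \(\cE_n\to\cE\) uniformly on \([-1,1]\). Then every rescaled limit
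formed with points \(x_n\to x_*\) has energy \(\cE(x_*)\).

Taking \(x_n=x\), Corollary~\ref{cor:amplitude} gives
\[
  \limsup_{n\to\infty}\bigl(|u_n(x)|/M_n\bigr)^{p+1}\leq C_0\,\cE(x)
  \qquad(x\in I).
\]
Integrate \eqref{eq:energy-derivative} over subintervals and apply the reverse
Fatou lemma. This gives \(|\cE'|\leq2LC_0\,\cE\) almost everywhere. Taking
instead points \(x_n\) with \(|u_n(x_n)|=M_n\), we see that \(\cE\geq1/C_0\)
somewhere in \([-1,1]\). Gronwall's inequality now gives \(\cE>0\) on
\([-1,1]\). Consequently every rescaled limit is nonzero, wherever the points
\(x_n\) are placed. By Proposition~\ref{prop:unbounded}, every such limit is
transversal and changes sign infinitely often.

\smallskip
\noindent\emph{Conclusion.}
Since \(\cE(\pm1)>0\), equation \eqref{eq:corner} gives
\(b_{\pm1}(u_n)\neq0\) for large \(n\). Suppose that infinitely many \(u_n\)
have a multiple zero \(x_n\in I\), and rescale at these points. If \(0\in J\),
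Lemma~\ref{lem:compact}(a) gives \(v(0)=v'(0)=0\). If \(0\in\partial J\),
Lemma~\ref{lem:compact}(b) gives \(b_0(v)=0\). Both contradict the
transversality of \(v\). Finally, a rescaled limit changes sign infinitely
often, so the numbers of zeros of the \(u_n\) are unbounded.
\end{proof}

\section{Proof of the multiplicity theorem}\label{sec:proof}

\subsection{The exponent homotopy}

Let \(\lambda_1\leq\lambda_2\leq\cdots\) be the Dirichlet eigenvalues of
\(\Ds\) on \(I\), with eigenfunctions \(\varphi_k\). Their simplicity is known
\cite{FGMP}. The degree computation also needs the number of zeros of
\(\varphi_k\).

\begin{lemma}\label{lem:linear}
Each \(\lambda_k\) is simple, and \(\varphi_k\) is transversal with exactly
\(k-1\) zeros.
\end{lemma}

\begin{proof}
In this proof \(s\) varies in \((0,1]\). After a change of variable, the
explicit Green function of the interval \cite[Theorem~3.1]{Bucur} becomes
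\((1-x^2)^s\kappa_s(x,z)\), where
\[
  \kappa_s(x,z)=\frac{(1-z^2)^s}{4^s\Gamma(s)^2}
  \int_0^1\frac{r^{s-1}\,dr}{\sqrt{(x-z)^2+r(1-x^2)(1-z^2)}} .
\]
At \(s=1\) this formula gives the Green function of \(-d^2/dx^2\). The
radicand is at least \((x-z)^2\). It is also at least
\(r(1-xz)^2\geq r(1-z^2)^2/4\). Interpolating between these two bounds gives
\(\kappa_s(x,z)\leq C|x-z|^{s-1}\), locally uniformly in \(s\in(0,1]\).

It follows that \((s,x)\mapsto\kappa_s(x,\cdot)\) is continuous from
\((0,1]\times[-1,1]\) to \(L^1(I)\). The operator
\(\cQ_s:L^\infty(I)\to C[-1,1]\) with kernel \(\kappa_s\) is therefore compact
and norm-continuous in \(s\). The Green operator \(\cG_s=(1-x^2)^s\cQ_s\) has a
symmetric kernel, so by Schur's test it is also norm-continuous on \(L^2(I)\).
Hence \(\lambda_k(s)\) is continuous. Iterating the kernel bound shows that
eigenfunctions are bounded, and so they belong to \(X\).

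Every eigenfunction is transversal, by Theorem~\ref{thm:transversal} for
\(s<1\) and by inspection for \(s=1\). The functional \(b_{-1}\) is thus
injective on each eigenspace, and the eigenvalues are simple.

Let \(s_n\to s\) with \(s_n\in[s_0,1]\) and \(s_0>0\). Let \(\psi_n\) be a
\(k\)-th eigenfunction for \(s_n\) with \(\|\psi_n\|=1\). The functions
\(\psi_n/(1-x^2)^{s_n}=\lambda_k(s_n)\cQ_{s_n}\psi_n\) are precompact in
\(C[-1,1]\). Every limit has the form \(\psi/(1-x^2)^s\), where \(\psi\) is a
\(k\)-th eigenfunction for \(s\).

The corresponding convergence \(\psi_n\to\psi\) also holds in
\(C^1_{\rm loc}(I)\). To see this, let \(\chi\) be the cutoff used above and
write
\[
  \psi_n=\chi(D)\psi_n+(1-\chi(D))|D|^{-2s_n}(-\Delta)^{s_n}\psi_n .
\]
The multipliers \((1-\chi(\xi))|\xi|^{-2s_n}\) form a bounded family of symbols
of order \(-2s_0\). The distributions \((-\Delta)^{s_n}\psi_n\) are bounded in
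\(H^{-2}(\R)\) and equal \(\lambda_k(s_n)\psi_n\) in \(I\). By pseudolocality,
a uniform bound for \(\psi_n\) in \(H^t_{\rm loc}(I)\) gives one in
\(H^{t+2s_0}_{\rm loc}(I)\). Iteration from \(t=0\) proves the claim.

Since \(\psi\) is transversal, the number of zeros is locally constant in
\(s\in(0,1]\). At \(s=1\) the eigenfunction is \(\sin(k\pi(x+1)/2)\), which has
\(k-1\) zeros.
\end{proof}

\subsection{The index of a nodal class}

Fix \(s\) again and write \(\cG=\cG_s\), a compact operator from
\(C[-1,1]\) to \(X\). We use the general homotopy invariance of the
Leray--Schauder fixed point index \cite[Sec.~11]{Amann} in the following form.
Let \((\theta,u)\mapsto T_\theta(u)\) be completely continuous on
\([0,1]\times X\), and let \(\Sigma\) be a compact, relatively open subset of
\(\{(\theta,u):T_\theta(u)=u\}\). Then the index of the slice
\(\Sigma_\theta\) is independent of \(\theta\). An empty slice has index zero.

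\begin{proposition}\label{prop:degree}
For every \(k\geq1\) and each sign, the fixed points of
\(u\mapsto\cG(|u|^{p-1}u)\) of type \((k,\pm)\) form a compact isolated set of
index \((-1)^k\).
\end{proposition}

\begin{proof}
For \(0\leq\theta\leq1\), put
\[
  T_\theta(u)=\cG\bigl((1-\theta)\|u\|^{p-1}u+\theta|u|^{p-1}u\bigr).
\]
A nonzero fixed point solves an autonomous equation with nonnegative primitive.
It is transversal by Theorem~\ref{thm:transversal}, and it satisfies
\(\|u\|^{p-1}\geq1/\|\cG\|\). By Lemma~\ref{lem:compact}(c), the type is
locally constant on the closed set of nonzero fixed points.

Fixed points of a given type are bounded. Otherwise, rescale an unbounded
sequence by \eqref{eq:rescale} at maximum points of \(|u|\). The limit is a
nonzero solution on an unbounded interval, with nonlinearity
\((1-\theta)t+\theta|t|^{p-1}t\) for some \(\theta\). This function satisfies
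\eqref{eq:g} for some positive constant. By Proposition~\ref{prop:unbounded},
the limit changes sign infinitely often, which is impossible for a fixed type.

We may therefore compute the index at \(\theta=0\). By Lemma~\ref{lem:linear},
there is then exactly one fixed point of type \((k,\pm)\). It is the multiple
of \(\varphi_k\) of the appropriate sign with \(\|u\|^{p-1}=\lambda_k\). This
description persists while the norm in \(T_0\) is deformed linearly into the
\(L^2\) norm. Normalize \(\|\varphi_k\|_{L^2}=1\). The derivative of
\(u\mapsto\|u\|_{L^2}^{p-1}\cG u\) at the fixed point is
\[
  w\longmapsto\lambda_k\cG w+(p-1)\langle w,\varphi_k\rangle\varphi_k .
\]
Its nonzero eigenvalues are \(p\) and the numbers \(\lambda_k/\lambda_j\),
\(j\neq k\). None equals \(1\), and exactly \(k\) exceed \(1\), counted with
multiplicity. The index is \((-1)^k\).
\end{proof}

\subsection{Removing the symmetry}

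\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:large} at \(\tau=1\).

The solutions of \eqref{eq:tau} are the fixed points of the completely
continuous family \(\cG(f_\tau(\cdot,u)+\tau Ku)\). For every \(M\geq M_0\),
the solution pairs \((\tau,u)\) with \(M_0\leq\|u\|\leq M\) form a compact set.
The type is locally constant on it, so the number of zeros is bounded there.
The same holds for the nonzero solutions with \(\tau=0\) and
\(\|u\|\leq M_0\). Choose \(k_0\) so that no type \((k,\pm)\) with
\(k\geq k_0\) occurs in this last set, or among the solution pairs with
\(\|u\|=M_0\).

Fix \(k\geq k_0\) and a sign, and put
\[
  \Sigma=\{(\tau,u):u\hbox{ solves \eqref{eq:tau}},\ \|u\|\geq M_0,\
  u\hbox{ has type }(k,\pm)\}.
\]
This set is closed, and it is bounded by Proposition~\ref{prop:large}. Hence it
is compact. It avoids \(\|u\|=M_0\), so it is relatively open in the solution
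set. By the choice of \(k_0\), the slice \(\Sigma_0\) is the whole set in
Proposition~\ref{prop:degree}. Thus \(\Sigma_1\) has index \((-1)^k\) and
contains a solution \(u_k^\pm\). Since the number of zeros is bounded on each
range \(M_0\leq\|u\|\leq M\), we have \(\|u_k^\pm\|\to\infty\).
\end{proof}

\section{Consequences}\label{sec:consequences}

The model problems of the introduction satisfy \eqref{F1} and \eqref{F2}, so
the first consequence is immediate. We write \(t_\pm=\max(\pm t,0)\).

\begin{corollary}[Perturbation from symmetry]\label{cor:forced}
Let \(0<s<1\) and \(1<p<p_s\). Let \(\alpha_+,\alpha_-,h\) be Lipschitz on
\([-1,1]\), with \(\alpha_\pm>0\). Then
\[
  \Ds u=\alpha_+(x)u_+^p-\alpha_-(x)u_-^p+h(x)\quad\hbox{in }I,
  \qquad u=0\quad\hbox{on }\R\setminus I,
\]
has infinitely many solutions.
\end{corollary}

\begin{corollary}[Annuli]\label{cor:annulus}
Let \(N\geq2\), \(0<R_1<R_2<\infty\), and
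\(\Omega=\{z\in\R^N:R_1<|z|<R_2\}\). Let \(1<p<p_s\), and let \(f\) satisfy
\eqref{F1} and \eqref{F2} on \([R_1,R_2]\times\R\). For every large \(k\), the
problem
\[
  \Ds u=f(|z|,u)\quad\hbox{in }\Omega,\qquad
  u=0\quad\hbox{on }\R^N\setminus\Omega,
\]
has at least two radial solutions with exactly \(k-1\) nodal spheres in
\(\Omega\).
\end{corollary}

\begin{proof}
Put \(x=\log|z|\) and \(w(x)=|z|^{(N-2s)/2}u(z)\). Then
\(|z|^{(N+2s)/2}\Ds u=\Theta(D)w\), where \cite{DG}
\[
  \Theta(\xi)=2^{2s}\,
  \frac{|\Gamma(\frac{N+2s}4+\frac{i\xi}2)|^2}
       {|\Gamma(\frac{N-2s}4+\frac{i\xi}2)|^2}.
\]
By Stirling's expansion, \(m(\xi)=|\xi|^{2s}-\Theta(\xi)\) is the sum of a
bounded compactly supported function and a smooth symbol of order \(2s-2\). The
first part maps \(L^1\) into functions with bounded derivatives of all orders.
The second gains \(2-2s\) derivatives on the H\"older--Zygmund scale. It
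therefore maps bounded functions to bounded continuous functions, and \(C^s\)
into \(C^{2-s}\). Hence \(K=m(D)\) satisfies \eqref{K}.

The equation for \(w\) is \(\Ds w=\widetilde f(x,w)+Kw\), with
\[
  \widetilde f(x,w)=e^{(N+2s)x/2}f\bigl(e^x,e^{-(N-2s)x/2}w\bigr).
\]
Since \(w\widetilde f=e^{Nx}uf\) and \(\widetilde F=e^{Nx}F\), condition
\eqref{F1} is preserved, with new constants. So is \eqref{F2}. After an affine
change of \(x\), Theorem~\ref{thm:main} applies.
\end{proof}

Since \((N+2s)/(N-2s)<p_s\), this corollary includes every exponent that is
subcritical or critical in \(\R^N\).

\begin{corollary}[All nodal types]\label{cor:all}
Let \(f=f(t)\) satisfy \eqref{F1} and \eqref{F2}, with \(F\geq0\) and
\(f(t)=o(t)\) as \(t\to0\). Then \eqref{eq:intro} has a solution of every type
\((k,\pm)\), \(k\geq1\).
\end{corollary}

\begin{proof}
Take \(K=0\) in \eqref{eq:tau}. All nonzero solutions are transversal by
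Theorem~\ref{thm:transversal}. They are bounded away from zero, because
\(f_\tau(t)=o(t)\) uniformly in \(\tau\). In the proof of
Theorem~\ref{thm:main} we may therefore take \(M_0\) smaller than all their
norms, and \(k_0=1\).
\end{proof}

\section{An example and optimality}\label{sec:examples}

The restriction to large solutions in Theorem~\ref{thm:main}(i) is necessary.

\begin{example}[A forced solution that is not transversal]
For \(u_0\in C_c^\infty(I)\), the function \(h=\Ds u_0-|u_0|^{p-1}u_0\) is
Lipschitz on \([-1,1]\). The equation \(\Ds u=|u|^{p-1}u+h\) then has the
solution \(u_0\), which vanishes on whole subintervals of \(I\).
\end{example}

The range of exponents on the interval cannot be enlarged. Ros-Oton and Serra
\cite{ROSPohozaev} exclude nonzero solutions of the pure power problem for
\(p>p_s\), and positive solutions for \(p=p_s\). Transversality also excludes
sign-changing solutions at the critical exponent.

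\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
Let \(0<s<1\) and \(p>1\). Problem \eqref{eq:intro} with \(f=|t|^{p-1}t\) has
solutions of every type if \(p<p_s\). It has no nonzero bounded solution if
\(p\geq p_s\).
\end{theorem}

\begin{proof}
The first assertion is a case of Corollary~\ref{cor:all}. For a bounded
solution, the Pohozaev identity \cite[Theorem~1.1]{ROSPohozaev} reads
\[
  \Bigl(\frac2{p+1}-a\Bigr)\int_I|u|^{p+1}\,dx
  =\Gamma(1+s)^2\bigl(b_{-1}(u)^2+b_1(u)^2\bigr).
\]
If \(p\geq p_s\), the left side is nonpositive by
\eqref{eq:subcritical-forms}. Both boundary quotients then vanish, and
Theorem~\ref{thm:transversal} gives \(u=0\).
\end{proof}

\end{document}
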